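# Boundary Carathéodory–Schur interpolation at countably many points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schur functions with prescribed nontangential expansions, of finite or infinite order, on a countable and possibly dense subset of the circle. We give necessary and sufficient conditions for existence and for uniqueness under one separation hypothesis. The hypothesis holds for arbitrary data on discrete sets and for formally unimodular data on arbitrary countable sets. We also prove that no Borel criterion covers all countable data: already for first-order expansions at the roots of unity, the solvable data form a complete analytic set.

## 1. Introduction

Let $X\subset\mathbb T$ be nonempty and countable. For each $t\in X$, fix an order $N_t\in\{0,1,\dots,\infty\}$ and a formal sum $\sum_{k\le N_t}s_{t,k}(z-t)^k$. Is there an analytic $f:\mathbb D\to\overline{\mathbb D}$ with these nontangential expansions?

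**Known results.** Bolotnikov [B] solved this problem for one node and finite order; see also Agler, Lykova and Young [ALY1, ALY2]. He asked for conditions at several, possibly countably many, nodes with possibly infinite expansions, and for a description of all solutions. Bolotnikov and Zobin [BZ] treated an infinite expansion at one node. Bolotnikov, Elin and Shoikhet [BES] gave existence and uniqueness criteria for finitely many nodes, following work on symmetric data in [S, G, BD, BK]. When all expansions are infinite and formally unimodular, the problem is a rational moment problem, for which Weyl discs and Nevanlinna matrices are available [BGHN1, BGHN2].

**New results.**

- Theorem A decides existence and uniqueness for countably many nodes of arbitrary orders, under hypothesis (H) below. Every finite problem satisfies (H).
- Theorem B gives explicit forms of the criterion and describes all solutions for a class that includes all discrete node sets.
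- Theorem C shows that the unrestricted problem has no Borel solvability criterion.

Section 3 adapts classical methods, namely Potapov's fundamental matrix inequality and the Weyl disc theory of [Ak, BD, BGHN1]. We include proofs in the form needed. The main new steps are a gluing lemma (Lemma 5), a reflection argument (Section 5), and an encoding of linear orders (Section 6).

## 2. Statements

Write $\mathbb H=\{\operatorname{Im}z>0\}$, $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$ and $\overline{\mathbb H}=\mathbb H\cup\widehat{\mathbb R}$. Let $\mathcal P$ be the class of analytic functions on $\mathbb H$ with $\operatorname{Im}f\ge0$, and put $\overline{\mathcal P}=\mathcal P\cup\{\infty\}$. Matrices act by $M[w]=(M_{11}w+M_{12})/(M_{21}w+M_{22})$. Limits at real points are nontangential. When a node $x$ is under discussion, $u=z-x$.

Choose a point of $\mathbb T$ that is not a node and a point of $\mathbb T$ that is not a prescribed value. Cayley transforms sending these points to $\infty$ give an equivalent problem.

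**Problem.** Given a countable $X\subset\mathbb R$ and formal sums $F_x=\sum_{k\le N_x}c_{x,k}u^k$, find $f\in\mathcal P$ with
$$f(z)-F_x^{[k]}(z)=o(|u|^k)\qquad(x\in X,\ k\le N_x,\ k<\infty).$$
Here $F_x^{[k]}$ is the truncation to degree $k$, and $F_x^{[-1]}=0$.

A node is *real* if all its coefficients are real; we then put $n_x=\lceil N_x/2\rceil\le\infty$. The data are *admissible* if, at each non-real node, the first non-real coefficient has positive imaginary part and even index. We write that index as $2n_x$. Put
$$X_+=\{x\in X:n_x\ge1\}.$$
In the disc, $X_+$ consists of the nodes with $|s_{t,0}|=1$ and $N_t\ge1$.

**The Pick matrix.** Let $\mathcal R$ be the span of the functions $e_{x,k}(t)=(t-x)^{-k}$, for finite $k$ with $1\le k\le n_x$. For rational $\phi$ with pole order at most $2n_x$ at each $x\in X_+$, put
$$L(\phi)=\sum_{x\in X_+}\operatorname{Res}_x(\phi F_x).$$
This involves only real coefficients. On $\mathcal R$ define $\langle h_1,h_2\rangle=L(h_1h_2^\#)$, where $h^\#(z)=\overline{h(\bar z)}$. The matrix $P$ of this form is the confluent Pick matrix. For example,
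$$\langle e_{x,k},e_{x,l}\rangle=c_{x,k+l-1},\qquad \langle e_{x,1},e_{y,1}\rangle=\frac{c_{x,0}-c_{y,0}}{x-y}\quad(x\ne y).$$
The relations $P\ge0$ and $P>0$ refer to all finite principal submatrices.

For $h\in\mathcal R$, let $\hat h$ be the sum over $x\in X_+$ of the principal parts of $hF_x$ at $x$. If $P\ge0$, the *Weyl disc* $\Delta(z)$, for $z\in\mathbb H$, is the set of $w\in\mathbb C$ with $\operatorname{Im}w\ge0$ and
$$|wh(z)-\hat h(z)|^2\le\langle h,h\rangle\,\frac{\operatorname{Im}w}{\operatorname{Im}z}\qquad(h\in\mathcal R).\tag{1}$$

Enumerate the $e_{x,k}$ so that $e_{x,k}$ precedes $e_{x,k+1}$. If $P>0$, Gram–Schmidt gives real orthonormal functions $p_1,p_2,\dots$, and (1) becomes
$$\sum_k|wp_k(z)-\hat p_k(z)|^2\le \operatorname{Im}w/\operatorname{Im}z .$$
Call $P\ge 0$ *indeterminate* if $P>0$ and $\kappa:=\sum_k|p_k(i)|^2<\infty$. Otherwise call it *determinate*.

**Theorem A.** *Admissibility and $P\ge0$ are necessary for solvability. Assume both, and assume*

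**(H)** *no non-real node is a limit point of $X_+$.*

*Then the problem is solvable if and only if every node $x$ satisfies*
$$\operatorname{dist}\big(F_x^{[k]}(z),\Delta(z)\big)=o(|z-x|^k)\quad\text{for all finite }k\le N_x.\tag{W$_x$}$$
*In that case there is exactly one solution if $P$ is determinate, and there are infinitely many if $P$ is indeterminate.*

For $1\le n_x<\infty$, let $\tau_x(h)$ be the coefficient of $e_{x,n_x}$ in $h$, and put
$$\delta_x=\inf\{\langle h,h\rangle:\tau_x(h)=1\}.$$
If $P>0$, then $1/\delta_x=\sum_k\tau_x(p_k)^2$. If $P$ is indeterminate and $\delta_x>0$, the series $\gamma_x=\sum_k\tau_x(p_k)p_k(i)$ therefore converges.

**Theorem B.** *Let the data be admissible, with $P\ge0$.*

**(a)** *Condition $(W_x)$ holds at real nodes of infinite order. If $P$ is indeterminate, it also holds at every node that is not a limit point of $X_+$.*

**(b)** *At a real node of odd order, $(W_x)$ holds if $\delta_x=0$. If $\delta_x>0$, it holds exactly when $P$ is indeterminate and $\gamma_x\ne0$.*

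**(c)** *If $P$ is determinate, then $\Delta(z)=\{f_*(z)\}$. Here $f_*=\hat h/h$ if some $h\ne0$ has $\langle h,h\rangle=0$, and $f_*=\lim\hat p_m/p_m$ otherwise.*

**(d)** *Suppose that $P$ is indeterminate, the problem is solvable, and every node that is a limit point of $X_+$ is real of odd or infinite order. Then the solutions are exactly the functions $\Theta[g]$, where $g\in\overline{\mathcal P}$ satisfies:*

- *$|g(z)-\omega_x|/|z-x|\to\infty$ at each real node of odd order with $\delta_x>0$;*
- *$g$ has the expansion $G_x$ through order $N_x-2n_x$ at each non-real node and each real node of even order.*

*The matrix function $\Theta$, the real numbers $\omega_x$ and the series $G_x$ are constructed from the data in Sections 3 and 5.*

**Corollary.** *If every point of $X$ is isolated in $X$, the problem has infinitely many solutions if and only if the data are admissible, $P>0$ and $\sum|p_k(i)|^2<\infty$. Otherwise it has at most one solution.*

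**Theorem C.** *Fix a countable $X\subset\mathbb T$ and orders $N_t$ such that $\{t:N_t\ge1\}$ is dense in some arc. In the product space of all coefficient families $(s_{t,k})$, the solvable data form an analytic set to which every analytic set is Borel reducible. In particular, this set is not Borel.*

A criterion built from countably many inequalities, limits and series in Borel functions of the data defines a Borel set. No criterion of that kind can therefore cover the unrestricted problem. We do not claim that (H) is the weakest hypothesis under which one exists.

**Example.** Condition $(W_x)$ is a real restriction even when $P$ is indeterminate. Let $X=\{0\}\cup\{2^{-j}:j\ge1\}$ and $\rho(t)=\min(1,\operatorname{dist}(t,X))^2$. Take the first-order expansions of a Pick function with measure $\rho\,dt$. Then $c_{x,1}\le4$ and $\langle h,h\rangle=\int|h|^2\rho$. Since $\log\rho$ is integrable, there is an outer $Q$ with $|Q|^2=\rho$. As $hQ\in H^2$, evaluation at $i$ is bounded on $\mathcal R$, so $\kappa<\infty$.

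Now raise $c_{0,1}$ to $5$. Then $P$ remains indeterminate and every finite subproblem is solvable. The full problem is not, because Fatou's lemma gives $f'(0)\le\liminf f'(2^{-j})\le4$.

## 3. The relaxed problem

We use the following standard facts. A meromorphic function $\mathbb H\to\overline{\mathbb H}$ either maps into $\mathbb H$ or is a constant in $\widehat{\mathbb R}$. Each $f\in\mathcal P$ has the form
$$f(z)=a_0+\int_{\widehat{\mathbb R}}\frac{1+tz}{t-z}\,d\sigma(t)$$
with $a_0$ real and $\sigma\ge0$ finite. We call $\mu=(1+t^2)\sigma|_{\mathbb R}$ the measure of $f$. Then
$$\mu(\{x\})=\lim_{z\to x}(x-z)f(z),\qquad \operatorname{Im}f(z)\ge\mu(\{x\})\frac{\operatorname{Im}z}{|z-x|^2}.$$

We also use the Hamburger–Nevanlinna theorem ([Ak, Theorem 3.2.1], after a Möbius change of variable). If $f\in\mathcal P$ has a real expansion of order $2n-1$ at $x$, then $\int(t-x)^{-2n}d\sigma<\infty$, and the coefficients are obtained by expanding under the integral sign.

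For admissible data with $P\ge0$, put
$$\mathcal K=\{f\in\mathcal P:f(z)\in\Delta(z)\text{ for all }z\in\mathbb H\}.$$

**Lemma 1.** *For admissible data and $f\in\mathcal P$, the following are equivalent.*

1. *$P\ge0$ and $f\in\mathcal K$.*
2. *$f$ has the prescribed expansion wherever $n_x=\infty$. Wherever $1\le n_x<\infty$,*
$$f=F_x^{[2n_x-1]}-\lambda_x(f)u^{2n_x-1}+o(|u|^{2n_x-1})\quad\text{for some }\lambda_x(f)\ge0.$$

*In that case $\psi_{x,n}=(f-F_x^{[2n-1]})/u^{2n}\in\mathcal P$ for every finite $n\le n_x$, and $\lambda_x(f)$ is the mass of $\psi_{x,n_x}$ at $x$.*

*Proof.* Fix $z\in\mathbb H$. For $v=h+\alpha/(t-\bar z)$, with $h\in\mathcal R$ and $\alpha\in\mathbb C$, put
$$Q(v)=L(vv^\#)+f(z)\operatorname{Res}_z(vv^\#)+\overline{f(z)}\operatorname{Res}_{\bar z}(vv^\#).$$
Since $L(h/(t-z))=-\hat h(z)$,
$$Q(v)=\langle h,h\rangle+2\operatorname{Re}\big[\bar\alpha\,(f(z)h(z)-\hat h(z))\big]+|\alpha|^2\frac{\operatorname{Im}f(z)}{\operatorname{Im}z}.$$
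So statement 1 says that $Q\ge0$ for every $z$.

Assume statement 2 and insert the integral formulas for the coefficients of $f$. For $\phi=vv^\#$, the residues of $\phi$ sum to zero, and the residues of $\phi(\zeta)\frac{1+t\zeta}{t-\zeta}$ at the poles of $\phi$ sum to $(1+t^2)\phi(t)$. Hence
$$Q(v)=\int|v|^2(1+t^2)\,d\sigma+\sum_x\lambda_x(f)|\tau_x(h)|^2\ge0.$$

Conversely, assume $Q\ge 0$ and take $v=(t-x)^{-n}(t-\bar z)^{-1}$. The residue theorem gives $Q(v)=\operatorname{Im}\psi_{x,n}(z)/\operatorname{Im}z$, so $\psi_{x,n}\in\mathcal P$. Thus $-u\psi_{x,n}$ tends to the mass of $\psi_{x,n}$ at $x$, which gives statement 2. ∎

**Necessity of admissibility and $P\geq 0$.** Let $f$ be a solution, and let the first non-real index at $x$ be $2n$ or $2n+1$. Lemma 1, applied to the single real datum $F_x^{[2n-1]}$, gives $\psi_{x,n}\in\mathcal P$; for $n=0$ this is trivial. If the index is $2n$, it follows that $\operatorname{Im}c_{x,2n}>0$. If it is $2n+1$, then $\operatorname{Im}(c_{x,2n+1}e^{i\theta})\ge0$ for $0<\theta<\pi$, which is impossible for a non-real coefficient. So the data are admissible. By Lemma 1, $P\ge0$ and $f\in\mathcal K$.

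Lowering $c_{x,2n_x-1}$ by $\lambda$ leaves $\hat h$ unchanged and subtracts $\lambda|\tau_x(h)|^2$ from the form. Apply Lemma 1 to the lowered data. For $f\in\mathcal K$, we find that $\lambda_x(f)\ge\lambda$ if and only if $\lambda\le\delta_x$ and
$$|fh-\hat h|^2\le\big(\langle h,h\rangle-\lambda|\tau_x(h)|^2\big)\frac{\operatorname{Im}f}{\operatorname{Im}z}\quad\text{on }\mathbb H,\text{ for all }h\in\mathcal R.\tag{2}$$

If $X_+=\emptyset$, we take $\Theta=I$, and Lemma 3 below is trivial once the value $\infty$ is discarded. For the rest of this section assume $X_+\ne\emptyset$.

Let $\mathcal R_m$ be the span of the first $m$ functions $e_{x,k}$. Define $\Delta_m$ and $\mathcal K_m$ using only $h\in\mathcal R_m$. Taking for $h$ the first function $e_{x,1}$ gives
$$|w-c_{x,0}|\le c_{x,1}|z-x|^2/\operatorname{Im}z\qquad(w\in\Delta_m(z)).\tag{3}$$

Suppose the form is definite on $\mathcal R_m$. Put $r(h)=\lim_{t\to\infty}th(t)$ and
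$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \mathbf p_k=\binom{\hat p_k}{p_k},\qquad \ell(h)=\binom{L(h)}{r(h)},$$
$$\Theta_m(z)=I-\sum_{k\le m}\mathbf p_k(z)\,\ell(p_k)^{\top}J .$$

**Lemma 2.** *The following statements hold, also after $\Theta_m$ is multiplied on the right by a matrix in $SL_2(\mathbb R)$.*

**(i)** *$\det\Theta_m=1$, and*
$$\Theta_m(z)J\Theta_m(\zeta)^\top=J-(z-\zeta)\sum_{k\le m}\mathbf p_k(z)\mathbf p_k(\zeta)^\top.\tag{4}$$

**(ii)** *If $(a,-b)=(1,-w)\Theta_m(z)$, then $\Theta_m(z)^{-1}[w]=b/a$ and*
$$\frac{\operatorname{Im}(b\bar a)}{\operatorname{Im}z}=\frac{\operatorname{Im}w}{\operatorname{Im}z}-\sum_{k\le m}|wp_k(z)-\hat p_k(z)|^2.\tag{5}$$
*Consequently $\Delta_m(z)=\Theta_m(z)[\overline{\mathbb H}]$ and $\mathcal K_m=\Theta_m[\overline{\mathcal P}]$.*

**(iii)** *Let $x\in X$, and let $n\ge0$ be the largest pole order at $x$ in $\mathcal R_m$. Then*
$$W_{x,m}=\begin{pmatrix}u^{-n}&-u^{-n}F_x^{[2n-1]}\\0&u^n\end{pmatrix}\Theta_m$$
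*is analytic at $x$. If $n\ge1$ and $\tau$ denotes the coefficient of $e_{x,n}$, there is $\eta_m\in\mathbb R^2$ with*
$$(z-x)\sum_{k\le m}\tau(p_k)\mathbf p_k(z)=\Theta_m(z)\eta_m.\tag{6}$$

*Proof.* Let $T$ and $E$ be the matrices of $h\mapsto th-r(h)$ and of $\ell$ in the basis $p_1,\dots,p_m$. Directly from the definitions,
$$T^\top-T=E^\top JE,\qquad (T-z)^{-1}h=\frac{h(t)-h(z)}{t-z}.$$
The second identity gives $(\mathbf p_1(z),\dots,\mathbf p_m(z))=E(z-T)^{-1}$. Thus $\Theta_m=I-E(z-T)^{-1}E^\top J$. Multiplying out and using the first identity gives (4). Setting $\zeta=z$ gives the determinant.

Set $\zeta=\bar z$ in (4), and multiply by $(1,-w)$ on the left and by its adjoint on the right. This gives (5). The rest of (ii) follows because $\Delta_m(z)$ is bounded, by (3).

For (iii), the bottom row of $W_{x,m}$ is clearly analytic. Write $F=F_x^{[2n-1]}$. Then
$$(1,-F)\Theta_m=(1,-F)+\sum_k(Fp_k-\hat p_k)\ell(p_k)^\top J.$$
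The function $Fp_k-\hat p_k$ is analytic at $x$. For $1\le l\le n$, its coefficient of $u^{l-1}$ is $\langle e_{x,l},p_k\rangle$, by the residue theorem. The corresponding coefficient of the row is therefore
$$(\delta_{l1},-c_{x,l-1})+\ell(e_{x,l})^\top J=0,$$
where $\delta_{l1}$ is the Kronecker symbol. So the top row is analytic too. To obtain (6), multiply the second column of (4) by $(\zeta-x)^n$ and let $\zeta\to x$. ∎

**Lemma 3.** *Let $P\ge0$. Then $\mathcal K\ne\emptyset$.*

*If $P$ is determinate, then $\mathcal K=\{f_*\}$ and Theorem B(c) holds.*

*If $P$ is indeterminate, a subsequence of suitably normalized $\Theta_m$ converges on $\mathbb C\setminus\mathbb R$ to a function $\Theta$ with*
$$\Delta(z)=\Theta(z)[\overline{\mathbb H}],\qquad\mathcal K=\Theta[\overline{\mathcal P}].$$
*Moreover, suppose that $n=n_x<\infty$ and that $x$ is not a limit point of $X_+$. Then there is a matrix function $W_x$, analytic near $x$, real on the real axis and of determinant $1$, such that*
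$$\Theta[g]=F_x^{[2n-1]}+u^{2n}W_x[g].\tag{7}$$

*Proof.* **Existence.** For each $m$, choose a compact interval $I$ avoiding the poles of $\mathcal R_m$. At those poles, add to the data the Taylor series of $\varepsilon\int_I dt/(t-z)$. This adds $\varepsilon\int_I|h|^2$ to the form and makes it definite on $\mathcal R_m$. Lemma 2 gives a Pick function satisfying the perturbed inequalities (1) on $\mathcal R_m$. Let $\varepsilon\to0$ and then $m\to\infty$, using (3) and Montel's theorem.

**Determinate case.** Suppose $h\ne0$ has $\langle h,h\rangle=0$. Then (1) forces $f=\hat h/h$. If $h(z)=0$ at some $z\in\mathbb H$, then $\frac{t-\bar z}{t-z}h$ is another null vector. Repeating this gives one that does not vanish at $z$. So each $\Delta(z)$ is a point.

Suppose $P>0$ and $f_1\ne f_2$ belong to $\mathcal K$. On a small circle about $i$ where $f_1-f_2$ has no zeros, (1) gives $|h|^2\le C\langle h,h\rangle$. The maximum principle then gives $\kappa<\infty$. So $\kappa=\infty$ implies $\mathcal K=\{f_*\}$. By Montel's theorem, every sequence $f_m\in\mathcal K_m$ then tends to $f_*$. Lemma 2(ii) now gives $\Delta(z)=\{f_*(z)\}$. Finally, (6) at the pole of the $m$th basis function shows that $\hat p_m/p_m\in\mathcal K_m$.

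**Indeterminate case.** If $\dim\mathcal R<\infty$, take the last $\Theta_m$. Otherwise write $\Theta_m=\begin{pmatrix}A&B\\C&D\end{pmatrix}$. By (4),
$$\operatorname{Im}(D\bar C)=\operatorname{Im}z\sum_{k\le m}|p_k(z)|^2>0\qquad(z\in\mathbb H).\tag{8}$$
So $D/C$ maps $\mathbb H$ into $\mathbb H$. Normalize so that $D(i)/C(i)=i$. Then $|C(i)D(i)|\le\kappa$.

The functions $A/C$ and $B/D$ belong to $\mathcal K_m$ and satisfy (3). The function
$$\beta=\frac1{B/D+i}-\frac1{A/C+i}=\frac1{CD\,(A/C+i)(B/D+i)}$$
has no zeros and satisfies $|\beta|\le2$. Also $|\beta(i)|$ is bounded below independently of $m$.

Write $y=\operatorname{Im}z$, and let $M$ denote constants independent of $m$. On bounded subsets of $\mathbb H$, Harnack's inequality gives $\log|CD|\le\log(2/|\beta|)\le M/y$. The Schwarz–Pick lemma gives $|D/C|^{\pm1}\le M/y$. Together with (3) and reflection, this yields
$$\|\Theta_m(z)\|\le e^{M/|y|}\quad\text{on bounded subsets of }\mathbb C\setminus\mathbb R.\tag{9}$$
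So a subsequence converges to some $\Theta$. Identities (5) and (8) pass to the limit. They give the formulas for $\Delta$ and $\mathcal K$, and also $\sum_k\|\mathbf p_k(z)\|^2<\infty$.

For the last assertion, take a closed square with diagonal $[x_1,x_2]\subset\mathbb R$, centred at $x$ and containing no point of $X_+\setminus\{x\}$. The functions
$$u^n\,\Theta_m(z)\exp\Big(-\frac{2M}{z-x_1}-\frac{2M}{x_2-z}\Big)$$
are analytic inside the square and continuous up to its boundary. By (9) they are uniformly bounded on the sides, hence inside. By Vitali's theorem, the subsequence of $\Theta_m$ converges uniformly on a small circle about $x$. The analytic functions $W_{x,m}$ therefore converge inside that circle. Their limit is $W_x$. ∎

## 4. Gluing local behaviour on a countable set

Put
$$\Gamma_n(x)=\{z\in\mathbb H:|z-x|\le n\operatorname{Im}z,\ |z-x|\le n\},\qquad \|\phi\|_{x,n}=\sum_{k\le n}\frac1{k!}\sup_{\Gamma_n(x)}|\phi^{(k)}|.$$
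These seminorms are submultiplicative, also for matrix functions. Call $\phi$ *smooth at $x$* if $\|\phi\|_{x,n}<\infty$ for all $n$. By Taylor's formula and Cauchy's estimates, this is equivalent to having an infinite asymptotic expansion at $x$.

The first lemma is a construction of Borel–Ritt type.

**Lemma 4.** *Let $Z\subset\mathbb R$ be countable. For each $x\in Z$, let $G_x$ be a formal power series with constant term in $\mathbb H$. Then some $g\in\mathcal P$ has the expansion $G_x$ at every $x\in Z$.*

*Proof.* Enumerate the pairs $(x,k)$ with $k\ge0$, so that $(x,k)$ precedes $(x,k+1)$. Starting from $g_0=i$, we construct rational functions $g_n=g_{n-1}+d_n$. Each has no poles in $\overline{\mathbb H}$, satisfies $\inf_{\mathbb H}\operatorname{Im}g_n>0$, and has the correct coefficients for the first $n$ pairs.

Let $(x,k)$ be the $n$th pair. Choose a rational $q$ without poles in $\overline{\mathbb H}$, with $q(x)=1$ and with a zero of order $n$ at each other node already met.

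Suppose $k=0$. If the value at $x$ is already correct, put $d_n=0$. Otherwise choose a Möbius map $M$ of $\overline{\mathbb H}$ onto a compact disc in $\mathbb H$, with $M(0)=G_x(x)$ and $M(\infty)=g_{n-1}(x)$. Put
$$d_n=q(z)\big(M(u/\varepsilon)-M(\infty)\big).$$
Near $x$, the function $g_n$ is close to $M(u/\varepsilon)$, uniformly in $\varepsilon$.

Suppose $k\ge1$, and let $c$ be the required correction to the $k$th coefficient. Put
$$d_n=c\,q(z)\,u^k\Big(\frac{i\varepsilon}{u+i\varepsilon}\Big)^{k+1}.$$
On $\mathbb H$ we have $|d_n|\le C\varepsilon^k$ and $|d_n|\le C\varepsilon|u|^{k-1}$.

In both cases the earlier coefficients are preserved. As $\varepsilon\to0$, the quotient $d_n/q$ tends to $0$ uniformly off each neighbourhood of $x$. For small $\varepsilon$ we therefore have $\inf\operatorname{Im}g_n>0$, and:

- $|d_n|\le2^{-n}$ where $\operatorname{Im}z\ge1/n$;
- $|d_n|\le2^{-n}|z-x'|^n$ on $\Gamma_n(x')$, for each node $x'\ne x$ already met;
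- $|d_n|\le2^{-n}|u|^{k-1}$ on $\mathbb H$, if $k\ge1$.

Hence $g_n\to g\in\mathcal P$. Fix a node $x$, an integer $l$ and a cone at $x$. For all large $n$, we have $|d_n|\le2^{-n}|u|^{l+1}$ on the part of the cone where $|u|\le1$. So $g$ has the expansion $G_x$ through order $l$. ∎

**Lemma 5.** *Let $Z=Z_1\sqcup Z_2\subset\mathbb R$ be countable. For $x\in Z_1$, let $g_x:\mathbb H\to\mathbb H$ be any analytic map. For $x\in Z_2$, let $G_x$ be a formal power series with constant term in $\mathbb H$. Then there are infinitely many analytic $g:\mathbb H\to\mathbb H$ such that:*

- *the hyperbolic distance from $g(z)$ to $g_x(z)$ stays bounded as $z\to x$, for each $x\in Z_1$;*
- *$g$ has the expansion $G_x$ at each $x\in Z_2$.*

*Proof.* Add to $Z_2$ an auxiliary node with an arbitrary value in $\mathbb H$. It then suffices to find one $g$. After composing with an automorphism of $\mathbb H$, we may assume that no $g_x$ tends to $\infty$ at $x$. The measure $\mu_x$ of $g_x$ then has no atom at $x$.

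**Step 1: localization.** For $x\in Z_1$, partition a small punctured neighbourhood of $x$ into intervals $I$ that accumulate only at $x$ and satisfy $|I|\le\operatorname{dist}(I,x)^3$. Choose $t_I\in I\setminus Z$ and put
$$\tilde g_x(z)=\sum_I\frac{\mu_x(I)}{t_I-z}.$$
For $t\in I$ and $z$ in a fixed cone at $x$, the differences $(t-z)^{-j}-(t_I-z)^{-j}$, $j=1,2$, are uniformly bounded. Hence $g_x-\tilde g_x$ has a bounded derivative in each truncated cone. By dominated convergence, its limit at $x$ is real. Also, $\tilde g_x$ is analytic and real near every other point of $Z$.

Enumerate $Z=\{x_1,x_2,\dots\}$. For $x_n\in Z_1$, choose the neighbourhood so small that its mass is at most $2^{-n}$ and $\|\tilde g_{x_n}\|_{x_j,n}\le2^{-n}$ for $j<n$. Then $s=\sum\tilde g_x\in\mathcal P$ is smooth, with real limit, at each point of $Z_2$. At each $x\in Z_1$,
$$s=g_x-a_x+O(|u|)\quad\text{with }a_x\in\mathbb R .$$

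**Step 2: the real constants.** Put $a_x=0$ on $Z_2$. At every $x\in Z$, prescribe an infinite real series with constant term $a_x$ and all other even coefficients zero. When $e_{x,k}$ is added to the Pick matrix, the coefficient $c_{x,2k-1}$ occurs only in the new diagonal entry. Choosing these coefficients successively large makes the matrix positive definite. Lemmas 3 and 1 give $f_0\in\mathcal P$ that is smooth at every $x\in Z$, with limit $a_x$.

**Step 3: the series.** Choose $w_x>0$ decreasing so fast that $\varphi=\sum_{x\in Z_1}w_x/(x-z)$ is smooth, with real limit, at every point of $Z_2$. By Lemma 4, some $f_1\in\mathcal P$ has the expansion
$$-\frac1{G_x-s-f_0}-\varphi$$
at every $x\in Z_2$. Put
$$g=s+f_0-\frac1{\varphi+f_1}.$$
Then $g$ maps $\mathbb H$ into $\mathbb H$ and has the expansions $G_x$.

At $x\in Z_1$, the function $\varphi+f_1$ has an atom, so $g-g_x=O(|u|)$. By Harnack's inequality, $\operatorname{Im}g$ and $\operatorname{Im}g_x$ are at least $c\operatorname{Im}z$ near $x$. Thus $|g-g_x|^2/(\operatorname{Im}g\,\operatorname{Im}g_x)$ is bounded as $z\to x$, and so is the hyperbolic distance. ∎

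## 5. Proofs of Theorems A and B

Suppose $P$ is indeterminate. Let $x$ be a non-real node, or a real node of even order, that is not a limit point of $X_+$. Put $n=n_x$ and
$$G_x=W_x^{-1}\big[(F_x-F_x^{[2n-1]})/u^{2n}\big].$$
Since $W_x(x)\in SL_2(\mathbb R)$, the constant term of $G_x$ lies in $\mathbb H$ for a non-real node and in $\widehat{\mathbb R}$ for a real one. Replace $\Theta$ by $\Theta U$, where $U\in SL_2(\mathbb R)$ and $U[\infty]$ avoids a countable set. Then all these constant terms are finite. By (7),
$$\Theta[g]\text{ has the prescribed expansion at }x\iff g\text{ has the expansion }G_x\text{ through order }N_x-2n.\tag{10}$$

### Proof of Theorem A

Every solution belongs to $\mathcal K$, so $(W_x)$ is necessary. If $P$ is determinate, the conditions $(W_x)$ say that $f_*$ is a solution, and there can be no other. Assume now that $P$ is indeterminate and that all $(W_x)$ hold.

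Let $x$ be a real node of finite order, and put $n=n_x$. Then $F_x-F_x^{[2n-1]}$ is a real multiple of $u^{2n}$. By Lemma 1, $(f-F_x)/u^{2n}\in\mathcal P$ for every $f\in\mathcal K$. Applying this to $f=\Theta[w]$, for constant $w$, shows that the Möbius map
$$V_z(w)=-\frac{u^{2n}}{\Theta(z)[w]-F_x(z)}$$
sends $\mathbb H$ into $\mathbb H$ for every $z\in\mathbb H$. Its pole $\zeta(z)=\Theta(z)^{-1}[F_x(z)]$ therefore never lies in $\mathbb H$. So $\zeta$ either maps into the open lower half-plane or is a constant in $\widehat{\mathbb R}$.

We claim that some analytic $g_x:\mathbb H\to\mathbb H$ satisfies
$$\Theta[g_x](z)-F_x(z)=o(y^{N_x})\qquad(z=x+iy,\ y\downarrow0).\tag{11}$$

In the first case, define
$$g_x(z)=\overline{\zeta(2x-\bar z)}.$$
For $z=x+iy$, the point $g_x(z)$ is the reflection of the pole of $V_z$ in $\mathbb R$. Hence $V_z(g_x(z))$ is the centre of the disc $V_z(\overline{\mathbb H})$. This disc lies in the closed upper half-plane, so each of its points has modulus at most twice that of its centre. Therefore
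$$|\Theta[g_x](z)-F_x(z)|\le2\operatorname{dist}(F_x(z),\Delta(z))\qquad(z=x+iy),$$
and (11) follows from $(W_x)$.

In the second case, choose an automorphism $U$ of $\mathbb H$ with $U[\infty]=\zeta$. Then $V_z(U[w])=\alpha(z)w+\beta(z)$, with $\alpha>0$ and $\operatorname{Im}\beta\ge0$. Being analytic, $\alpha$ is constant. For $g_x=U[1/(x-z)]$ we get $|V_z(g_x(z))|\ge\alpha/y$ at $z=x+iy$. This gives (11), since $N_x\le2n$.

Now apply Lemma 5. For $Z_1$ take the real nodes of finite order, with these $g_x$. For $Z_2$ take the non-real nodes, with the series $G_x$; these exist by (H). Let $g$ be any resulting function and put $f=\Theta[g]$. Then $f$ has the prescribed expansions at the non-real nodes by (10), and at the real nodes of infinite order by Lemma 1.

Let $x\in Z_1$. By the Schwarz–Pick lemma, $V_z(g(z))$ and $V_z(g_x(z))$ stay at bounded hyperbolic distance as $z\to x$. Their moduli are therefore comparable. By (11), the Pick function $(f-F_x)/u^{2n}$ is $o(y^{N_x-2n})$ on the vertical line. Every point of a fixed cone at $x$ is at bounded hyperbolic distance from the point of that line with the same height. A second use of Schwarz–Pick extends the estimate to the cone.

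Thus $f$ is a solution. Different $g$ give different solutions, so there are infinitely many. ∎

### Proof of Theorem B

Part (c) was proved in Lemma 3. Note that $(W_x)$ holds whenever some $f\in\mathcal K$ has the prescribed expansion at $x$.

**(a)** For real nodes of infinite order, use Lemmas 1 and 3. Now let $P$ be indeterminate and let $x$ not be a limit point of $X_+$. For a real node of odd order, take $g=i$ in (7). For a real node of even order, take the constant $g=G_x(x)$ in (10). For a non-real node, use Lemma 4 and (10).

**(b)** A function $f\in\mathcal K$ has the prescribed expansion at $x$ exactly when $\lambda_x(f)=0$. We know that $\lambda_x(f)\le\delta_x$, which settles the case $\delta_x=0$. Let $\delta_x>0$.

Suppose $P$ is determinate. Lowering $c_{x,2n_x-1}$ by $\delta_x$ preserves $P\ge0$. By Lemmas 3 and 1, some $f\in\mathcal K$ has $\lambda_x(f)\ge\delta_x$. This $f$ is $f_*$, so $(W_x)$ fails.

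Suppose $P$ is indeterminate. The vector $\tau=(\tau_x(p_k))_k$ is square summable, with $\|\tau\|^2=1/\delta_x$. Passing to the limit in (6) gives $\eta=(\eta_1,\eta_2)^\top\in\mathbb R^2$ with
$$(z-x)\sum_k\tau_x(p_k)\mathbf p_k(z)=\Theta(z)\eta.\tag{12}$$
By (8), the entries of the bottom row of $\Theta(i)$ are linearly independent over $\mathbb R$. Hence $\gamma_x=0$ exactly when $\eta=0$.

For $0<\lambda<\delta_x$ we have $(I-\lambda\tau\tau^\top)^{-1}=I+\rho\tau\tau^\top$, where $\rho=\lambda/(1-\lambda/\delta_x)$. Put $d_k=fp_k-\hat p_k$. Then (2) is equivalent to
$$\sum_k|d_k|^2+\rho\Big|\sum_k\tau_x(p_k)d_k\Big|^2\le\frac{\operatorname{Im}f}{\operatorname{Im}z}.$$
Write $f=\Theta[g]$ and $(a,-b)=(1,-f)\Theta$, so that $g=b/a$. By (5) and (12), $\lambda_x(f)>0$ if and only if, for some $\rho>0$,
$$\rho\,\frac{|b\eta_2-a\eta_1|^2}{|z-x|^2}\le\frac{\operatorname{Im}(b\bar a)}{\operatorname{Im}z}\qquad(z\in\mathbb H).\tag{13}$$

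If $\eta=0$, then (13) holds for every $\rho$. Every $f\in\mathcal K$ then has $\lambda_x(f)=\delta_x$, and Lemma 1 gives $|f-F_x|\ge\delta_xy^{N_x}$ at $x+iy$. Since $\Delta(z)=\{f(z):f\in\mathcal K\}$, condition $(W_x)$ fails.

If $\eta\ne0$, we may assume $\eta_2\ne0$, by excluding countably many more values of $U[\infty]$ in the normalization of $\Theta$. Put $\omega_x=\eta_1/\eta_2$. Then (13) holds for some $\rho$ exactly when $g\equiv\omega_x$ or the Pick function $1/(\omega_x-g)$ has an atom at $x$. Thus
$$\lambda_x(\Theta[g])=0\iff |g(z)-\omega_x|/|z-x|\to\infty.\tag{14}$$
Taking $g=i$ proves $(W_x)$.

**(d)** Every solution lies in $\mathcal K=\Theta[\overline{\mathcal P}]$. Real nodes of infinite order impose no further condition, and neither do real nodes of odd order with $\delta_x=0$. At the other real nodes of odd order, solvability gives $\eta\ne0$, so (14) applies. The remaining nodes are covered by (10). ∎

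## 6. Proof of Theorem C

The Schur class is compact and metrizable under locally uniform convergence. The relation "$f$ solves the problem with data $s$" is Borel, because the asymptotic conditions can be tested on countably many cones and points. Its projection, the set of solvable data, is analytic.

The linear orders on $\mathbb N$ that are not well-orders form a complete analytic set [K, Theorem 27.12]. We shall assign data to each linear order, in a Borel way, so that the data are solvable exactly when the order is not a well-order.

Transfer the nodes to $\mathbb R$. Identify the Schur class with $\overline{\mathcal P}$ through $\mathcal C(w)=(w-i)/(w+i)$. Let $I$ be a bounded open interval, with endpoints outside $X$, in which the nodes of positive order are dense.

**Lemma 6.** *Let $Y\subset X\cap I$ be dense in $I$. There is a nonzero function*
$$\varphi(z)=\sum_{x\in Y}\frac{w_x}{x-z},\qquad w_x\ge0,\quad\sum w_x<\infty,$$
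*such that $\varphi-w_x/(x-z)$ is smooth at every $x\in X$, where $w_x=0$ off $Y$. Moreover, the limit of $\varphi$ at each $x\in (X\cap I)\setminus Y$ lies in $\mathbb H$.*

*Proof.* Enumerate $X=\{x_1,x_2,\dots\}$. We construct measures $\rho_n\,dt+\nu_n$ on $I$, with $\rho_n$ positive and $C^\infty$, and with $\nu_n$ finitely supported in $Y$. Let $\varphi_n$ be their Cauchy transforms. Start with $\rho_0=1$ and $\nu_0=0$.

Choose $\xi_n\in C_c^\infty(I\setminus\{x_1,\dots,x_n\})$ with $0\le\xi_n\le\frac12$ and $\int\xi_n\rho_{n-1}\ge\frac13\int\rho_{n-1}$. Put $\rho_n=(1-\xi_n)\rho_{n-1}$. Divide the removed measure among finitely many short intervals. Move each portion to a point of $Y\setminus\{x_1,\dots,x_n\}$ in its interval, and add these atoms to $\nu_{n-1}$. The support of $\xi_n$ is at positive distance from the cones $\Gamma_n(x_j)$, $j\le n$. A sufficiently fine division therefore gives
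$$\|\varphi_n-\varphi_{n-1}\|_{x_j,n}\le2^{-n}\qquad(j\le n).$$

The total mass is constant and $\int\rho_n\to0$. So $\varphi_n$ converges to a nonzero function $\varphi$ of the stated form. For $n\ge j$, the difference $\varphi_n-\varphi_{n-1}$ is analytic and real near $x_j$. Hence $\varphi-\varphi_{j-1}$ is smooth at $x_j$, with real limit.

Apart from a possible simple pole, $\varphi_{j-1}$ is smooth at $x_j$, because its density is $C^\infty$ there. For $x_j\in I\setminus Y$, its limit has imaginary part $\pi\rho_{j-1}(x_j)>0$. ∎

### Ordered products

Let $\Lambda=\mathbb N\times\{0,1\}$, and fix $x_*\in X\cap I$. Choose disjoint sets $Y_\alpha\subset (X\cap I)\setminus\{x_*\}$, for $\alpha\in\Lambda\cup\{\infty\}$, each dense in $I$ and consisting of nodes of positive order. Let $Y$ be their union, and let $\varphi_\alpha$ be given by Lemma 6. Multiplying the $\varphi_\alpha$ by small positive constants, chosen diagonally, we arrange that
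$$\sum_{\alpha:\,x\notin Y_\alpha}\|\varphi_\alpha\|_{x,n}<\infty\qquad(x\in X,\ n\ge1).\tag{15}$$
Put
$$M_{(k,0)}=\begin{pmatrix}1&\varphi_{(k,0)}\\0&1\end{pmatrix},\qquad M_{(k,1)}=\begin{pmatrix}1&0\\-\varphi_{(k,1)}&1\end{pmatrix}.$$
The first map adds $\varphi_{(k,0)}$ to $w$. The second adds $\varphi_{(k,1)}$ to $-1/w$.

Given a linear order $\prec$ on $\mathbb N$, order $\Lambda$ lexicographically. For finite $S\subset\Lambda$, let $\Pi_S$ be the product of the $M_\alpha$, $\alpha\in S$, in increasing order from left to right. For finite $S\subset S'$, submultiplicativity gives
$$\|\Pi_{S'}-\Pi_S\|\le\exp\Big(\sum_{S'}\|\varphi_\alpha\|\Big)\sum_{S'\setminus S}\|\varphi_\alpha\|$$
in each of our seminorms. The cones at $x_*$ exhaust $\mathbb H$. By (15), we can therefore define $\Pi_S$ for every $S\subset\Lambda$ as the limit over its finite subsets. The convergence is locally uniform in $z$ and uniform in $\prec$. These products have the following properties.

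- $\det\Pi_S=1$, and $\Pi_S(z)$ maps $\overline{\mathbb H}$ into itself, hence $\mathbb H$ into itself.
- $\Pi_{S\cup S'}=\Pi_S\Pi_{S'}$ when $S$ precedes $S'$.
- $\Pi_S$ is smooth at $x\in X$ unless $x\in Y_\alpha$ for some $\alpha\in S$. In all cases $(z-x)\Pi_S$ is smooth at $x$.

Let $\chi$ be the chordal metric. A matrix $M$ of determinant $1$ satisfies $\|M^{-1}\|=\|M\|$ and acts with $\chi$-Lipschitz constant at most $\|M\|^2$.

### The data

Fix $0<\varepsilon<\operatorname{Im}\varphi_\infty(x_*)$. Put $\theta_x=\varphi_\infty$ for $x\in Y$, and $\theta_x=i\varepsilon$ for $x\in X\setminus Y$.

For every $S$, the function $\mathcal C(\Pi_S[\theta_x])$ is smooth at $x$. Indeed, it equals $a/b$, where
$$\binom ab=\begin{pmatrix}1&-i\\1&i\end{pmatrix}\Pi_S\binom{\theta_x}1 .$$
Both $a$ and $b$ have asymptotic Laurent series, and $|a|\le|b|$. Since $\|\Pi_S^{-1}\|=O(1/|u|)$, we have $|b|\ge c|u|$. So the series of $b$ is nonzero, and the bounded quotient has an asymptotic power series.

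At each $x$, prescribe the expansion of $\mathcal C(\Pi_\Lambda[\theta_x])$ through order $N_x$. Each coefficient is a pointwise limit of continuous functions of $\prec$, so this assignment is Borel. A function $f\in\overline{\mathcal P}$ is a solution exactly when
$$\chi\big(f,\Pi_\Lambda[\theta_x]\big)=o(|u|^k)\qquad(x\in X,\ k\le N_x,\ k<\infty).\tag{16}$$

### If $\prec$ is not a well-order, there is a solution

Fix an infinite descending sequence in $(\mathbb N,\prec)$. Let $\Lambda''$ consist of all $(k,j)$ for which $k$ lies above some term of the sequence, and put $\Lambda'=\Lambda\setminus\Lambda''$. Then $\Lambda''$ is a nonempty final segment without a least element.

We claim that the limit of $\Pi_{\Lambda''}[\theta_x]$ at $x$ lies in $\mathbb H$ for every $x\in X$. If $x\notin Y$, the limit is $\Pi_{\Lambda''}(x)[i\varepsilon]\in\mathbb H$.

Let $x\in Y_\beta$. Choose a pair $(k,0),(k,1)$ in $\Lambda''$, preceding $\beta$ if $\beta\in\Lambda''$. Factor
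$$\Pi_{\Lambda''}=\Pi_{S_1}M_{(k,0)}M_{(k,1)}\Pi_{S_2}.$$
The first three factors are smooth at $x$, and $\Pi_{S_2}[\theta_x]$ has a limit in $\overline{\mathbb H}$. By Lemma 6, $M_{(k,1)}(x)$ maps $\overline{\mathbb H}$ into $\mathbb H\cup\{0\}$, and $M_{(k,0)}(x)$ maps that set into $\mathbb H$. Finally, $\Pi_{S_1}(x)$ maps $\mathbb H$ into itself. This proves the claim.

By Lemma 4, some $g\in\mathcal P$ has the same infinite expansion as $\Pi_{\Lambda''}[\theta_x]$ at every $x\in X$. Since $\|\Pi_{\Lambda'}\|=O(1/|u|)$, the function $f=\Pi_{\Lambda'}[g]$ satisfies (16).

### If $\prec$ is a well-order, there is no solution

We first record a subtraction principle.

$(*)$ *Let $g\in\overline{\mathcal P}$ and $v\in\mathcal P$. If $\chi(g,\varphi_\alpha+v)=o(|z-x|)$ at every $x\in Y_\alpha$, then $g-\varphi_\alpha\in\mathcal P$.*

To see this, suppose $\varphi_\alpha$ has mass $w_x>0$ at $x$. Then $\varphi_\alpha+v$ has some mass $w'\ge w_x$ there. Inversion is a chordal isometry, so $1/g=(x-z)/w'+o(|u|)$. Thus $g\not\equiv\infty$, and $g$ has mass $w'$ at $x$. The measure of $g$ therefore dominates the purely atomic measure of $\varphi_\alpha$. This proves $(*)$.

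Suppose $f$ satisfies (16). We show by transfinite induction that
$$g_S:=\Pi_S^{-1}[f]\in\overline{\mathcal P}$$
for every initial segment $S$ of $\Lambda$. This holds for $S=\emptyset$. It passes to limit stages, because the products converge and $\overline{\mathbb H}$ is closed.

For the successor step, let $\alpha=\min(\Lambda\setminus S)$ and
$$v=\Pi_{\Lambda\setminus(S\cup\{\alpha\})}[\varphi_\infty]:\mathbb H\to\mathbb H .$$
At each $x\in Y_\alpha$, the matrix $\Pi_S$ is smooth and $N_x\ge1$. So (16) gives $\chi(g_S,M_\alpha[v])=o(|u|)$. If $\alpha=(k,0)$, apply $(*)$ to $g_S$ and $v$. If $\alpha=(k,1)$, apply it to $-1/g_S$ and $-1/v$. In both cases $M_\alpha^{-1}[g_S]\in\overline{\mathcal P}$, which completes the induction.

Thus $g_\Lambda\in\overline{\mathcal P}$. The matrix $\Pi_\Lambda$ is smooth at every point of $Y_\infty\cup\{x_*\}$. Using (16) on $Y_\infty$ and then $(*)$, we get $g_\Lambda-\varphi_\infty\in\mathcal P$. Using (16) at $x_*$, we get $g_\Lambda\to i\varepsilon$ there. Hence $\varepsilon\ge\operatorname{Im}\varphi_\infty(x_*)$, contrary to the choice of $\varepsilon$. This proves Theorem C. ∎
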